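\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,times,natbib,tikz}
\usepackage[margin=2.5cm]{geometry}
\def\P{{\text{pr}}}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\title{A short proof of the sharp bounds for measures of benefit in confounded studies with ordinal outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With an ordinal outcome, a treatment can be judged by how many subjects it helps and how many it harms. These proportions are not identified, but Gabriel, Sachs and Jensen gave sharp bounds for three such measures under unmeasured confounding, for any number of outcome levels. We prove their three theorems together in two paragraphs. Validity is read from two observable events. A single model, in which treatment moves the outcome by at most one level, attains all six bounds and every value between them. Combining this model with a shift of quantiles also proves their bounds for trials with no defiers, and extends those bounds to any number of levels.\\
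noncompliance; ordinal outcome; probability of benefit; sharp bounds; unmeasured confounding
\end{abstract}

\section{Introduction}
The probability of no harm, the probability of benefit and the relative treatment effect describe a treatment using only the ordering of the outcome levels. Each compares two potential outcomes of the same subject, of which only one is seen. In general the data therefore confine each measure to an interval, and the task is to find that interval exactly.

\citet{robins} and \citet{manski} bound average effects under confounding by giving unobserved potential outcomes their most extreme values. \citet{tian} bound the probability of benefit for a binary outcome; see also \citet{pena}. \citet{lu18} and \citet{lu20} treat ordinal outcomes when both marginal distributions of the potential outcomes are known. \citet{gabriel} remove that requirement. Their general result, Theorems 1--3 of arXiv:2305.10555, gives sharp bounds for all three measures under unmeasured confounding, for any number $K$ of levels. They also report computer-derived bounds for trials with noncompliance, up to $K=7$.

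\citet{gabriel} derive their bounds by the linear programming method of \citet{sachs}, which in the confounded setting works with $2K^2$ response probabilities. The proofs for general $K$ are in a supplement to which we did not have access. Our points of comparison are therefore that method and the classical extreme-value argument. The latter, applied here, would complete the missing data in two ways, evaluate the measures under each completion, and mix the two.

We prove the three theorems at once, without a linear program or any auxiliary result. The validity half is the classical reasoning of Robins and Manski, and we claim no novelty for it. For sharpness we replace their extreme completions by one structural equation, in which the treatment effect is a random sign truncated at the ends of the scale. Two probabilities are computed, and the rest follows from an identity. The proof, in Section~\ref{sec:proof}, also shows more than the theorems state: the bounds remain sharp if treatment is known to move no subject by more than one level. Separately, we prove the bounds with no defiers for every $K$, which includes a short proof of the main theorem of \citet{lu20}.

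\section{Preliminaries}
The treatment $X$ is binary, the outcome $Y$ takes values in $\{0,\ldots,K-1\}$ with $K\geq2$, and $U$ is unmeasured. The confounded setting of Figure~\ref{dags}(a) consists of all structural models
\[
X=g_X(U,\epsilon_X),\qquad Y=g_Y(U,X,\epsilon_Y),
\]
with $U,\epsilon_X,\epsilon_Y$ independent. The potential outcomes are $Y(x)=g_Y(U,x,\epsilon_Y)$, so that $Y=Y(X)$. We observe $p_{xy}=\P(X=x,Y=y)$.

In Figure~\ref{dags}(b), a binary assignment $Z$ is independent of $(U,\epsilon_X,\epsilon_Y)$, and $X=X(Z)$ with $X(z)=g_X(U,z,\epsilon_X)$. In that setting we always assume no defiers, $X(0)\leq X(1)$. We observe $p_{xy\cdot z}=\P(X=x,Y=y\mid Z=z)$, taken to arise from some such model.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
\node (x) at (0,0) {$X$}; \node (y) at (2,0) {$Y$}; \node (u) at (1,1) {$U$};
\draw[->] (x)--(y); \draw[->] (u)--(x); \draw[->] (u)--(y);
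\node at (1,-.7) {(a) Confounding};
\node (z) at (4.5,0) {$Z$}; \node (xx) at (6.5,0) {$X$};
\node (yy) at (8.5,0) {$Y$}; \node (uu) at (7.5,1) {$U$};
\draw[->] (z)--(xx); \draw[->] (xx)--(yy); \draw[->] (uu)--(xx); \draw[->] (uu)--(yy);
\node at (6.5,-.7) {(b) Noncompliance};
\end{tikzpicture}
\caption{The two settings.\label{dags}}
\end{figure}

The probability of no harm, the probability of benefit and the relative treatment effect are, respectively,
\begin{align}
\psi&=\P\{Y(1)\geq Y(0)\},\notag\\
\theta&=\P\{Y(1)>Y(0)\},\notag\\
\phi&=\P\{Y(1)>Y(0)\}-\P\{Y(1)<Y(0)\}=\psi+\theta-1.\label{identity}
\end{align}
Bounds are valid if they hold in every model that reproduces the observed probabilities, and sharp, or tight, if each is attained in some such model. The identified set of an estimand is the set of its values over all these models. Showing that it equals an interval proves that the endpoints are valid and sharp bounds.

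\subsection{Previous bounds}
For $K=2$ in the confounded setting, \citet{tian} give $0\leq\theta\leq p_{00}+p_{11}$. In that case $\phi$ is the risk difference, for which \citet{robins} and \citet{manski} give $-p_{01}-p_{10}\leq\phi\leq p_{00}+p_{11}$. With known marginal distributions, \citet{lu18} bound $\psi$ and $\theta$, and apply their bounds to compliers. \citet{fay} obtain bounds for $\phi$ by addition in \eqref{identity}. \citet{lu20} note that these need not be sharp, and prove the sharp ones by three lemmas and the construction of a probability matrix. Sharp bounds for $\phi$ with no defiers are also considered in the recent preprint arXiv:2612.35819, and we claim no priority for that formula. None of these results is assumed below.

\section{Bounds and their proof}
Theorems 1--3 are those of \citet{gabriel}, with the same numbering. They involve only
\[
\alpha=p_{00}+p_{1(K-1)},\qquad \beta=p_{10}+p_{0(K-1)}.
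\]
Results 1--3 are the counterparts with no defiers, and play no part in the proof of the theorems. To state them, put
\begin{gather*}
a=p_{00\cdot1}+p_{1(K-1)\cdot0},\qquad b=p_{10\cdot0}+p_{0(K-1)\cdot1},\\
C_0(j)=\sum_{y\leq j}(p_{0y\cdot0}-p_{0y\cdot1}),\qquad
C_1(j)=\sum_{y\leq j}(p_{1y\cdot1}-p_{1y\cdot0}),
\end{gather*}
with $C_x(-1)=0$, and for $j=0,\ldots,K-1$,
\begin{equation}\label{def}
d_j=C_1(j)-C_0(j),\qquad e_j=C_1(j)-C_0(j-1),\qquad f_j=C_0(j)-C_1(j-1).
\end{equation}
Write $e_{(1)}\geq e_{(2)}$ for the two largest of the $K$ numbers $e_j$, counted with multiplicity, and similarly for $f$.

\subsection{Bounds for $\psi$}
\begin{theorem}
Under confounding, for every $K$ and every law of $(X,Y)$, the identified set of $\psi$ is the interval
\[ p_{00}+p_{1(K-1)}\leq\psi\leq1. \]
\end{theorem}
\begin{result}
With no defiers, the identified set of $\psi$ is the interval
\[ a+f_{(1)}\leq\psi\leq1-\max_j d_j. \]
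\end{result}

\subsection{Bounds for $\theta$}
\begin{theorem}
Under confounding, for every $K$ and every law of $(X,Y)$, the identified set of $\theta$ is the interval
\[ 0\leq\theta\leq1-p_{10}-p_{0(K-1)}. \]
\end{theorem}
\begin{result}
With no defiers, the identified set of $\theta$ is the interval
\[ \max_j(-d_j)\leq\theta\leq1-b-e_{(1)}. \]
\end{result}

\subsection{Bounds for $\phi$}
\begin{theorem}
Under confounding, for every $K$ and every law of $(X,Y)$, the identified set of $\phi$ is the interval
\[ p_{00}+p_{1(K-1)}-1\leq\phi\leq1-p_{10}-p_{0(K-1)}. \]
\end{theorem}
\begin{result}
With no defiers, the identified set of $\phi$ is the interval
\[ a+f_{(1)}+f_{(2)}-1\leq\phi\leq1-b-e_{(1)}-e_{(2)}. \]
\end{result}

Results 1--3 are proved in the supplementary materials below. For $K=3$ they are Results 2, 4 and 5 of \citet{gabriel}.

\subsection{Proof of Theorems 1--3}\label{sec:proof}
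\emph{Validity.} The events
\[
A=\{X=0,Y=0\}\cup\{X=1,Y=K-1\},\qquad
B=\{X=1,Y=0\}\cup\{X=0,Y=K-1\}
\]
have probabilities $\alpha$ and $\beta$. On $A$, either $Y(0)$ is the lowest level or $Y(1)$ is the highest, so $Y(1)\geq Y(0)$. Likewise $Y(1)\leq Y(0)$ on $B$. Hence $\alpha\leq\psi\leq1$ and $0\leq\theta\leq1-\beta$, and \eqref{identity} gives $\alpha-1\leq\phi\leq1-\beta$.

\medskip\noindent
\emph{Sharpness.} Let $U=(X^*,Y^*,T)$, where $(X^*,Y^*)$ has the observed law and, independently, $T=1$ with probability $\lambda$ and $T=-1$ otherwise. Set
\begin{equation}\label{model}
X=X^*,\qquad Y(x)=Y^*+T(x-X^*)\quad\text{truncated to }[0,K-1].
\end{equation}
Then $Y=Y(X)=Y^*$, so the observed law is reproduced. The difference $Y(1)-Y(0)$ equals $T$, unless truncation occurs and makes it zero. Truncation occurs exactly on $B$ if $T=1$, and exactly on $A$ if $T=-1$. Therefore
\[
\theta=\lambda(1-\beta),\qquad 1-\psi=(1-\lambda)(1-\alpha).
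\]
As $\lambda$ runs from $0$ to $1$, $\psi$ runs from $\alpha$ to $1$, $\theta$ from $0$ to $1-\beta$, and by \eqref{identity} $\phi$ from $\alpha-1$ to $1-\beta$. \qed

\section{Data Example}
For the peanut allergy trial analysed without its assignment variable, the bounds in Table 1 of \citet{gabriel} give $\alpha=0.25$ and $1-\beta=0.84$, to two decimals. Model \eqref{model} then has
\[
\psi=0.25+0.75\lambda,\qquad \theta=0.84\lambda,\qquad \phi=-0.75+1.59\lambda,
\]
and fits the observed proportions exactly for every $\lambda$. At $\lambda=0$ it harms $75\%$ of the children and helps none. At $\lambda=1$ it helps $84\%$ and harms none.

\section{Discussion}
Adding sharp bounds for $\psi$ and $\theta$ need not give sharp bounds for $\phi$ in a randomized trial. Under confounding it does, because model \eqref{model} attains both lower bounds at $\lambda=0$ and both upper bounds at $\lambda=1$. The model also has $|Y(1)-Y(0)|\leq1$ for every subject. Assuming that individual effects span at most one level therefore cannot narrow any of the intervals in Theorems 1--3.

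We have not reproved the computer-derived bounds of \citet{gabriel} that allow defiers, such as their Results 1 and 3. With defiers the sizes of the compliance groups are not identified, and the decomposition used below does not apply directly.

\appendix
\section*{Supplementary materials}

\subsection*{S1. Known marginal distributions}
The following lemma restates the bounds of \citet{lu18} and \citet{lu20}. The cyclic shift in its proof is a classical device for problems with fixed marginals \citep{ruschendorf,frank}, and is also Tian Ji's horse racing strategy \citep{shu}. The point here is that a shift by $e_{(2)}$ deals with ties.

\begin{lemma}
Let $F_0,F_1$ be distribution functions on $\{0,\ldots,K-1\}$, and define $d_j,e_j$ by \eqref{def} with $F_x$ in place of $C_x$. Over all pairs $(Y_0,Y_1)$ with these marginals, the quantities $h=\P(Y_1<Y_0)$ and $n=\P(Y_1\leq Y_0)$ satisfy
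\[
\min h=\max_jd_j,\qquad \min n=e_{(1)},\qquad \min(h+n)=e_{(1)}+e_{(2)}.
\]
\end{lemma}

\begin{proof}
Let $D_j=\{Y_1\leq j<Y_0\}$ and $E_j=\{Y_1\leq j\leq Y_0\}$. Then $d_j\leq\P(D_j)\leq h$ and $e_j\leq\P(E_j)\leq n$. For $j\neq k$, we have $Y_1<Y_0$ on $E_j\cap E_k$ and $Y_1\leq Y_0$ on $E_j\cup E_k$. Thus $e_j+e_k\leq\P(E_j)+\P(E_k)\leq h+n$.

For attainment, fix $s\in[0,1]$ and let $V$ be uniform on $(0,1]$. Let $W=V-s$ if $V>s$ and $W=V-s+1$ otherwise, so that $W$ is also uniform. Put $Y_1=\min\{y:F_1(y)\geq V\}$ and $Y_0=\min\{y:F_0(y)\geq W\}$. When $V>s$, the event $D_j$ is $F_0(j)+s<V\leq F_1(j)$, and $E_j$ is $F_0(j-1)+s<V\leq F_1(j)$. Since $h=\P(\bigcup_jD_j)$ and $n=\P(\bigcup_jE_j)$,
\[
h\leq s+\sum_j(d_j-s)_+,\qquad n\leq s+\sum_j(e_j-s)_+,
\]
where $t_+=\max(t,0)$. The choice $s=\max_jd_j$, which is nonnegative because $d_{K-1}=0$, gives $h\leq\max_jd_j$. The choice $s=e_{(2)}$, which is nonnegative because $e_0,e_{K-1}\geq0$, gives $n\leq e_{(1)}$. It also gives $h\leq e_{(2)}$, because $d_j\leq\min(e_j,e_{j+1})\leq e_{(2)}$ for $j<K-1$.
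\end{proof}

\subsection*{S2. Proof of Results 1--3}
We use the standard division into never-takers, always-takers and compliers \citep{imbens}, for whom $(X(0),X(1))$ is $(0,0)$, $(1,1)$ and $(0,1)$ respectively. Since $Z$ is independent of the group and the potential outcomes, a model reproduces the $p_{xy\cdot z}$ if and only if, for all $x$, $y$ and $j$,
\begin{gather*}
\P\{\text{never-taker},Y(0)=y\}=p_{0y\cdot1},\qquad
\P\{\text{always-taker},Y(1)=y\}=p_{1y\cdot0},\\
\P\{\text{complier},Y(x)\leq j\}=C_x(j).
\end{gather*}
Any joint law of the group and the potential outcomes can serve as the law of $U$. The noncompliers and the compliers can therefore be modelled separately, omitting either part if it has probability zero.

We have $1-\psi=\P\{Y(1)<Y(0)\}$ and $1-\theta=\P\{Y(1)\leq Y(0)\}$, and $1-\phi$ is their sum. The noncompliers form a confounded population, with masses $p_{0y\cdot1}$ and $p_{1y\cdot0}$ in place of $p_{0y}$ and $p_{1y}$. By Section~\ref{sec:proof}, their smallest contributions to these three quantities are $0$, $b$ and $b$. By Lemma 1, scaled by the proportion of compliers, the smallest contributions of the compliers are $\max_jd_j$, $e_{(1)}$ and $e_{(1)}+e_{(2)}$. Adding shows that the three upper bounds are valid and attained.

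Replacing $(X,Z)$ by $(1-X,1-Z)$ preserves the absence of defiers. It sends $(\psi,\theta,\phi)$ to $(1-\theta,1-\psi,-\phi)$ and $(b,d_j,e_j)$ to $(a,-d_j,f_j)$, and so turns the upper bounds into the lower bounds. Mixing the laws of $U$ that attain the two endpoints gives every value between them. \qed

\subsection*{S3. Three levels}
For $K=3$, substitution gives
\begin{align*}
a+f_0&=p_{00\cdot0}+p_{12\cdot0},\\
a+f_1&=1-p_{11\cdot0}-p_{02\cdot0}-p_{10\cdot1}-p_{01\cdot1},\\
a+f_2&=p_{00\cdot1}+p_{12\cdot1},\\
1-b-e_0&=1-p_{10\cdot1}-p_{02\cdot1},\\
1-b-e_1&=1+p_{00\cdot0}+p_{11\cdot0}-p_{00\cdot1}-p_{10\cdot1}-p_{11\cdot1}-p_{02\cdot1},\\
1-b-e_2&=1-p_{10\cdot0}-p_{02\cdot0}.
\end{align*}
Since the probabilities in each arm sum to one, these are the lower terms in Result 2 and the upper terms in Result 4 of \citet{gabriel}. The other terms of those results are $1-d_j$ and $-d_j$, where $d_j=\P(Y\leq j\mid Z=1)-\P(Y\leq j\mid Z=0)$. The terms of their Result 5 are $a+f_j+f_k-1$ and $1-b-e_j-e_k$ for the three pairs $j<k$.

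\end{document}
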